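\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BF}{{\mathbb F}}
\newcommand{\BK}{{\mathbb K}}
\newcommand{\BM}{{\mathbb M}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\X}{{\cal X}}
\newcommand{\T}{{\cal T}}
\newcommand{\E}{{\cal E}}
\newcommand{\B}{{\cal B}}
\newcommand{\I}{{\cal I}}
\newcommand{\V}{{\cal V}}
\newcommand{\pl}{\partial}
\newcommand{\dt}{\delta}
\newcommand{\vr}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\lb}{\lambda}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\qed}{\hfill\rule{1.1ex}{1.1ex}\medbreak}
\newcommand{\pf}[1]{\medskip\noindent{\it Proof#1:\/} }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Joint probability for the Pearcey process:\\ the least order of a PDE and the final condition}
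\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents
\vspace*{1cm}

When many non-intersecting Brownian particles leave the origin and are sent to two distant targets, the region they fill in space-time splits at a cusp. After rescaling, the paths near the cusp form the {\em Pearcey process} \cite{OR,TW}. Adler and van Moerbeke \cite{AvM} discovered that the joint probabilities of this infinite system obey a non-linear PDE in finitely many variables. How low can the order of such an equation be, and which conditions single out the probability among the solutions? This paper treats both questions for an arbitrary number of times.

A {\em configuration} consists of times $s_1<\dots<s_m$ and windows $E_1,\dots,E_m$, where $E_\ell$ is a disjoint union of $r_\ell\ge1$ compact intervals. Put $E=\bigcup_\ell\{s_\ell\}\times E_\ell$. By \cite{TW}, the probability that the process avoids $E$ is
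$$\BP=e^{\BQ}=\det(I-K)_{L^2(E)},\qquad K=\tilde K-H,$$
where\footnote{The variables of \cite{AvM} differ from these by constant factors.}
\begin{align*}
\tilde K(s,x;t,y)&=\frac1{(2\pi i)^2}\int_\Gamma du\int_{-i\infty}^{i\infty}\frac{dw}{w-u}\,
\frac{e^{u^4/4-su^2/2+xu}}{e^{w^4/4-tw^2/2+yw}},\\
H(s,x;t,y)&={\bf 1}_{s<t}\,\frac{e^{-(x-y)^2/2(t-s)}}{\sqrt{2\pi(t-s)}}.
\end{align*}
The two branches of $\Gamma$ run from $\pm\infty e^{i\pi/4}$ to $\pm\infty e^{-i\pi/4}$ and avoid the imaginary axis.

Number the $N=2\sum r_\ell$ endpoints $x_1,\dots,x_N$. Let $I_\ell$ be the set of indices belonging to $E_\ell$, and put $t_i=s_\ell$ for $i\in I_\ell$. With $\pl_i=\pl/\pl x_i$ and $T_\ell=\pl/\pl s_\ell$, define
$$\X=\sum\pl_i,\qquad \T=\sum T_\ell,\qquad \tilde\X=\sum t_i\pl_i,\qquad \E=\sum x_i\pl_i+2\sum s_\ell T_\ell,$$
and write $\{f,g\}_X=gXf-fXg$.

The PDE of \cite{AvM} is a Wronskian of order four. Adler, Orantin and van Moerbeke \cite{AOvM} replaced it by an equation of order three, whose multi-time form \cite{ACvM1,ADvMV} reads
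\begin{equation}\label{third}
8\T^3\BQ+(\E-2)\X^2\BQ-4\tilde\X\X\T\BQ+4\{\X\T\BQ,\X^2\BQ\}_{\X}=0.
\end{equation}
To our knowledge, no equation of lower order has been published. Further one-time equations appear in \cite{ACvM2,BC1}. For several times there is also a closed system for auxiliary unknowns \cite{TW} and a Riemann--Hilbert problem \cite{BC2}. For the GUE at one time, Rumanov \cite{Ru} reached order two by elimination.

\medskip
The {\bf first question} is that of the least order. By a {\em PDE for $\BQ$} we mean any non-zero polynomial relation between $\BQ$ and its partial derivatives, with coefficients in $\BF=\BC(s_1,\dots,s_m,x_1,\dots,x_N)$. It need not be built from the four operators above. Set
$$J=\tfrac12(N+m)(N+m+3),\qquad D=4N+N^2-4\sum r_\ell^2 .$$

\begin{theorem}\label{order}
The least order of a PDE for $\BQ$ is always two or three.

{\rm(i)} It is \underline{two} whenever $J>D$, and there are then at least $J-D$ independent equations of order two. When each window is an interval, this applies to every number of times, with $J-D=m(m+1)/2$.

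{\rm(ii)} If $r_1=\dots=r_m=r$, the least order is two exactly when
$$r=1,\qquad\mbox{or}\qquad m=1,\qquad\mbox{or}\qquad m=r=2 .$$
In all other cases it is \underline{three}.

{\rm(iii)} It is three whenever $2\le r_\ell<m/4$ for all $\ell$.
\end{theorem}

So the order of (\ref{third}) can be lowered for intervals, and it is optimal for general windows. The theorem rests on the following description of all the PDE's.

\begin{theorem}\label{field}
For all $m$ and $r_1,\dots,r_m$, let $\BK$ be the field generated over $\BF$ by the derivatives of $\BQ$ of order at least one. Then $\BK$ is purely transcendental over $\BF$, of degree exactly $D$. It is generated by the derivatives of order at most three, and $\BQ$ is transcendental over $\BK$.
\end{theorem}

The proof gives $D$ explicit generators and the rules for differentiating them. Whether a proposed PDE holds is thus decided by a finite computation. The equations in (i) come from eliminating these generators; we have no general closed formula for them. For unequal windows outside (i) and (iii), the least order is decided by the rank of an explicit Jacobian matrix, which we have not evaluated.

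\medskip
The {\bf second question} is that of the condition at $t\to+\infty$, left open in \cite{AvM}; see also the third open question of \cite{ACvM2}. Write a configuration as
\begin{equation}\label{shape}
s_\ell=t+\vr^2\sigma_\ell,\qquad x_i=x+\vr\xi_i,
\end{equation}
where the {\em shape} $(\sigma,\xi)$ is itself a configuration. Call a function of the configuration {\em regular} if it is real analytic in $(t,x,\vr,\sigma,\xi)$ up to and including $\vr=0$, and vanishes at $\vr=0$. Define
$$\BQ_\infty=\sum_{k=1}^m(-1)^k\int_{E^k}H(\zeta_1;\zeta_2)\cdots H(\zeta_{k-1};\zeta_k)\,\tilde K(\zeta_k;\zeta_1)\,d\zeta_1\cdots d\zeta_k .$$

\begin{theorem}\label{unique}
For all $m$ and $r_1,\dots,r_m$, the function $\BQ$ satisfies (\ref{third}) and
\begin{equation}\label{KP}
\X^4\BQ+6(\X^2\BQ)^2+12\T^2\BQ-4\tilde\X\X\BQ=0 .
\end{equation}
It is the \underline{only} regular solution $F$ of this pair with the following final condition: for some $c>1/4$, the difference $F-\BQ_\infty$ and each of its derivatives in $(t,x,\vr)$ are $O(e^{-ct^2})$ as $t\to+\infty$, for every fixed $x$, $\vr\ge0$ and shape.
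\end{theorem}

For $m=1$, (\ref{KP}) is the Boussinesq equation of \cite{ACvM2,BC1}; the point of Theorem \ref{unique} is the uniqueness. Sections 1 and 2 combine the resolvent calculus of Tracy and Widom \cite{TW} with the method of KP flows and Virasoro constraints of \cite{ASvM}. Quastel and Remenik \cite{QR} obtain KP for the KPZ fixed point by a related computation. The appendix uses methods of Katz \cite{Ka1,Ka2}.

\section{The resolvent and its deformations}

We shall use the Pearcey integrals
\begin{align*}
\phi_a(s,x)&=\frac1{2\pi i}\int_\Gamma u^ae^{u^4/4-su^2/2+xu}du,\\
\psi_b(s,x)&=\frac1{2\pi i}\int_{-i\infty}^{i\infty}w^be^{-w^4/4+sw^2/2-xw}dw .
\end{align*}

\begin{lemma}\label{basic}
The function $\BP$ is positive and analytic, and it is entire in the endpoints. Let $t\to+\infty$, with $s-t$, $\hat s-t$, $x$, $y$ in bounded subsets of $\BC$. Then
$$\phi_a(s,x),\ \tilde K(s,x;\hat s,y)=O(e^{-t^2/4+Ct}),\qquad \psi_b(s,x)=O(1).$$
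For fixed $x>0$ one has $\phi_0(t,x)\sim-e^{-t^2/4+x\sqrt t}/\sqrt{4\pi t}$ and $\psi_0(t,x)\sim(2\pi t)^{-1/2}$.
\end{lemma}

\pf{} Analyticity follows from the Fredholm series, with the integrals taken along segments. As a limit of gap probabilities, $\BP$ is non-negative and decreases when the windows grow. If it vanished at one configuration, it would vanish on an open set, hence everywhere. But it tends to $1$ when the windows shrink.

For the estimates, take for $\Gamma$ the hyperbola $u^2=t+iv$, $v\in{\mathbb R}$. There $u^4/4-tu^2/2=-(t^2+v^2)/4$ and $|w-u|\ge\sqrt t$, which gives the bounds. Moreover
$$\phi_0(t,x)=-\frac{e^{-t^2/4}}{2\pi}\int_{\mathbb R}e^{-v^2/4}\,\frac{\sinh(x\sqrt{t+iv})}{\sqrt{t+iv}}\,dv .$$
Dominated convergence gives both asymptotic formulae; for $\psi_0$, first put $w=iv/\sqrt t$.\qed

Now replace $u^4/4$ by $\Theta(u)=u^4/4+\sum_{n=1}^4\theta_nu^n$, and $w^4/4$ by $\Theta(w)$, in $\tilde K$, $\phi_a$ and $\psi_b$. Write $\dt_n=\pl/\pl\theta_n$. All identities below are evaluated at $\theta=0$. On $L^2(E)$ define
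$$L=(I-K)^{-1}K,\qquad \Phi_a=(I-K)^{-1}\phi_a,\qquad \Psi_b=\psi_b(I-K)^{-1},$$
and $U_{ab}=\int_E\psi_b\Phi_a$. Let $e_i=1$ for right endpoints and $e_i=-1$ for left ones, and abbreviate the point $(t_i,x_i)$ by $i$. Define a matrix $R$, columns $q_{[a]}$ and rows $p_{[b]}$ by
$$R_{ij}=e_jL(i,j),\qquad q_{[a]i}=\Phi_a(i),\qquad p_{[b]j}=e_j\Psi_b(j).$$
We write $q=q_{[0]}$ and $p=p_{[0]}$.

\begin{proposition}\label{rules}
With sums over $c,d\ge0$, $c+d=n-1$, one has
\begin{equation}\label{theta}
\begin{gathered}
\dt_n\BQ=\sum U_{cd},\qquad \dt_nR=-\sum q_{[c]}p_{[d]},\\
\dt_nq_{[a]}=q_{[a+n]}-\sum q_{[c]}U_{ad},\qquad \dt_np_{[b]}=-p_{[b+n]}-\sum U_{cb}p_{[d]},\\
\dt_nU_{ab}=U_{a+n,b}-U_{a,b+n}-\sum U_{cb}U_{ad}.
\end{gathered}
\end{equation}
Moreover $\pl_k\BQ=-R_{kk}$ and, for $k\ne i,j$,
\begin{equation}\label{space}
\begin{gathered}
\pl_kR_{ij}=R_{ik}\cdot R_{kj},\qquad \pl_kU_{ab}=p_{[b]k}\cdot q_{[a]k},\\
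\pl_kq_{[a]i}=R_{ik}\cdot q_{[a]k},\qquad \pl_kp_{[b]j}=p_{[b]k}\cdot R_{kj}.
\end{gathered}
\end{equation}
If one of the rules (\ref{space}) reads $\pl_kY=f_k\cdot g_k$, and the indices $i,j$ occurring in $Y$ lie outside $I_\ell$, then
\begin{equation}\label{time}
T_\ell Y=\tfrac12\sum_{k\in I_\ell}\{f_k,g_k\}_{\pl_k}.
\end{equation}
Finally, for $\ell\ne\ell'$,
\begin{multline}\label{TT}
T_\ell T_{\ell'}\BQ=\tfrac14\sum_{i\in I_\ell,\,j\in I_{\ell'}}
\bigl(R_{ji}\pl_i\pl_jR_{ij}+R_{ij}\pl_i\pl_jR_{ji}\\
-\pl_iR_{ij}\,\pl_jR_{ji}-\pl_jR_{ij}\,\pl_iR_{ji}-2R_{ij}^2R_{ji}^2\bigr).
\end{multline}
\end{proposition}

\pf{} A variation $\dt K$ produces $\dt\BQ=-\Tr\bigl((I+L)\dt K\bigr)$ and $\dt L=(I+L)\dt K(I+L)$. Since $\dt_nK=-\sum\phi_c\otimes\psi_d$, $\dt_n\phi_a=\phi_{a+n}$ and $\dt_n\psi_b=-\psi_{b+n}$, this gives (\ref{theta}). Moving $x_k$ adds a point mass $e_k$ to the measure on $E$, which gives $\pl_k\BQ$ and (\ref{space}).

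The kernel $K$ in its first argument, and $\phi_a$, satisfy $\pl_s=-\frac12\pl_x^2$. The kernel in its second argument, and $\psi_b$, satisfy $\pl_t=\frac12\pl_y^2$. Hence, for $\zeta,\zeta'$ at times other than $s_\ell$,
$$T_\ell L(\zeta,\zeta')=\tfrac12\int_{E_\ell}\bigl(\pl_y^2L(\zeta,y)\,L(y,\zeta')-L(\zeta,y)\,\pl_y^2L(y,\zeta')\bigr)dy,$$
and likewise for $\Phi_a$, $\Psi_b$, $U_{ab}$. The integrand is the derivative of a Wronskian. The total derivative $\pl_k$ of either factor exceeds the derivative in its argument by $R_{kk}$ times that factor. These terms cancel in the Wronskian, whence (\ref{time}).

In the same way $T_\ell\BQ=\frac12\sum_{i\in I_\ell}e_i(L_x-L_y)(i,i)$. Applying $T_{\ell'}$ gives the first four terms of (\ref{TT}), with derivatives in the arguments of $L$. On passing to total derivatives, the terms containing $R_{ii}$ or $R_{jj}$ cancel, while $\pl_jR_{ii}=R_{ij}R_{ji}$ accounts for the last term.\qed

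\begin{proposition}
On all these quantities $\dt_1=\X$ and $\dt_2=-2\T$. In addition, the following Virasoro relations hold:
\begin{equation}\label{vir}
\begin{gathered}
\tilde\X\BQ=\dt_3\BQ,\qquad \tilde\X q_i=(\dt_3+x_i)q_i,\qquad \tilde\X p_i=(\dt_3-x_i)p_i,\\
\tilde\X R_{ij}=(\dt_3+x_i-x_j)R_{ij},\qquad \E\BQ=-\dt_4\BQ,\qquad \E R=-(\dt_4+1)R .
\end{gathered}
\end{equation}
\end{proposition}

\pf{} The parameters $\theta_1,\theta_2$ enter only through $x+\theta_1$ and $s-2\theta_2$. Shifting $u,w$ by $h$, or multiplying them by $\lb$, gives
\begin{align*}
K_\Theta(s,x;t,y)&=e^{h(x-y)-h^2(s-t)/2}K_{\Theta(\cdot+h)}(s,x-hs;t,y-ht),\\
K_\Theta(s,x;t,y)&=\lb K_{\Theta(\lb\,\cdot)}(\lb^2s,\lb x;\lb^2t,\lb y);
\end{align*}
both identities are checked directly for $H$. The first is a conjugation and the second a change of variables. Differentiate at $h=0$ and at $\lb=1$.\qed

\section{A recursion and two PDE's}

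From now on a prime denotes $\X$. The next lemma is a form of the vector AKNS recursion. It removes the $U_{ab}$ from (\ref{theta}).

\begin{lemma}\label{rec}
Define ${\bf V}=\sum_{n\ge0}V_n\lb^n$, ${\bf W}=\sum_{n\ge0}W_n\lb^n$, ${\bf C}=\sum_{n\ge1}C_n\lb^n$ and $\omega=1+\lb\Tr{\bf C}$ recursively by
$${\bf V}=\lb{\bf V}'+\omega q+\lb{\bf C}q,\qquad {\bf W}=-\lb{\bf W}'+\omega p+\lb p{\bf C},\qquad \omega{\bf C}=\lb{\bf VW}.$$
The coefficients are polynomials in the entries of $q,p$ and their $\X$-derivatives. For $n\le4$,
$$\dt_nq=V_n,\qquad \dt_np=-W_n,\qquad \dt_nR=-C_n,\qquad \pl_i\dt_n\BQ=(C_n)_{ii},$$
and $T_\ell\dt_n\BQ$ is the coefficient of $\lb^{n-1}$ in
\begin{equation}\label{Tdelta}
\frac12\sum_{k\in I_\ell}\left(\frac{\{{\bf W}_k,{\bf V}_k\}_{\pl_k}}{\omega}-\frac{\lb{\bf V}_k{\bf W}_k({\bf W}_kq_k+p_k{\bf V}_k)}{\omega^2}\right).
\end{equation}
\end{lemma}

\pf{} Put ${\bf q}=\sum q_{[a]}\lb^a$, ${\bf p}=\sum p_{[b]}\lb^b$, $\mu=1-\sum U_{0b}\lb^{b+1}$ and $\nu=1+\sum U_{a0}\lb^{a+1}$. By (\ref{theta}) and (\ref{space}), the series ${\bf V}=\mu{\bf q}$, ${\bf W}=\nu{\bf p}$, ${\bf C}=\lb{\bf qp}$ generate the stated derivatives. We check that they obey the recursion. From $\dt_1=\X$ we get
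$$\lb{\bf q}'={\bf q}-\nu q,\qquad \lb{\bf p}'=\mu p-{\bf p},\qquad \mu'=-\lb{\bf p}q,\qquad \nu'=\lb p{\bf q},$$
and $p_{[b]}q_{[a]}=U_{a+1,b}-U_{a,b+1}-U_{a0}U_{0b}$. Summing the last identity against $\lb^{a+b+2}$ gives $\lb^2{\bf pq}=\mu\nu-1$, that is, $\mu\nu=\omega$. The three equations follow by substitution. Finally, (\ref{Tdelta}) equals $\frac12\sum_k\{{\bf p}_k,{\bf q}_k\}_{\pl_k}$, because $\pl_k\mu=-\lb{\bf p}_kq_k$ and $\pl_k\nu=\lb p_k{\bf q}_k$. Now use (\ref{time}).\qed

The first coefficients are $V_1=q'$, $W_1=-p'$, $C_1=qp$, $C_2=q'p-qp'$ and
\begin{gather*}
V_2=q''+2(pq)q,\qquad V_3=q'''+3(pq)q'+3(pq')q,\\
W_2=p''+2(pq)p,\qquad W_3=-p'''-3(pq)p'-3(p'q)p,\\
C_3=q''p-q'p'+qp''+3(pq)qp .
\end{gather*}

\begin{proposition}\label{pdes}
The function $\BQ$ satisfies (\ref{third}) and (\ref{KP}).
\end{proposition}

\pf{} Put $u=U_{00}=\X\BQ$, $v=pq'-p'q$ and $A=pq''+p''q$. Since $\dt_nu=\Tr C_n$, we have $u'=pq$, $\dt_2u=v$ and
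$$\dt_3u=A-p'q'+3u'^2,\qquad \dt_4u=pq'''-p'q''+p''q'-p'''q+6u'v .$$
Sum (\ref{time}) over $\ell$, writing $\pl_k=\X-\sum_{l\ne k}\pl_l$. The terms containing $R$ cancel, and $\dt_2U_{ab}=p_{[b]}q_{[a]}'-p_{[b]}'q_{[a]}$. As $q_{[1]}=q'+uq$ and $p_{[1]}=-p'-up$, this gives
$$\dt_2^2\BQ=A-2p'q'+2u'^2 .$$
Together with $u'''=A+2p'q'$, we obtain $u'''+6u'^2+3\dt_2^2\BQ-4\dt_3u=0$, which is (\ref{KP}).

Next, $\dt_2^2\BQ-2\dt_3u=-A-4u'^2$ and $\dt_2A=pq''''-p''''q+4u''v$. Therefore
$$\dt_2(\dt_2^2\BQ-2\dt_3u)+(\dt_4u)'=2(u''v-u'v').$$
This becomes (\ref{third}) on using (\ref{vir}), $\T\tilde\X=\tilde\X\T+\X$ and $\X^2\E=(\E+2)\X^2$.\qed

\section{The field generated by the derivatives of $\BQ$}

Apply $\tilde\X-t_i\X$ to $q_i$ and $p_i$, and compare (\ref{space}) with (\ref{vir}). This gives
\begin{equation}\label{ode}
\begin{aligned}
q_i'''&=t_iq_i'-x_iq_i+\sum_k(t_k-t_i)R_{ik}q_k-3(pq)q_i'-3(pq')q_i,\\
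p_i'''&=t_ip_i'+x_ip_i+\sum_k(t_k-t_i)p_kR_{ki}-3(pq)p_i'-3(p'q)p_i .
\end{aligned}
\end{equation}
Likewise, applying $\tilde\X-t_j\X$ and $\tilde\X-t_i\X$ to $R_{ij}$ gives, for all $i,j$,
\begin{equation}\label{string}
\begin{aligned}
(t_j-t_i)\pl_iR_{ij}&=-(x_i-x_j)R_{ij}+(C_3)_{ij}-t_jq_ip_j+\sum_{k\ne i,j}(t_k-t_j)R_{ik}R_{kj},\\
(t_j-t_i)\pl_jR_{ij}&=(x_i-x_j)R_{ij}-(C_3)_{ij}+t_iq_ip_j-\sum_{k\ne i,j}(t_k-t_i)R_{ik}R_{kj}.
\end{aligned}
\end{equation}

\begin{lemma}\label{curve}
Fix mutually disjoint windows in $(0,\infty)$, and let $s_\ell=t+\sigma_\ell t^{-3}$ with $t\to+\infty$. Then
\begin{gather*}
|q_i|=e^{-t^2/4+O(t)},\qquad q_i',\,q_i'',\,R_{ij}=O(e^{-t^2/4+Ct}),\\
|p_i|\sim(2\pi t)^{-1/2},\qquad p_i'=O(1).
\end{gather*}
\end{lemma}

\pf{} Here $H=O(e^{-ct^3})$ on $E\times E$, for some $c>0$. By Lemma \ref{basic}, $L$, $\Phi_a$, $U_{ab}$ and $\Psi_b-\psi_b$ are then $O(e^{-t^2/4+Ct})$, and $\Phi_0-\phi_0=O(e^{-t^2/2+Ct})$. The primed quantities are expressed through these by (\ref{theta}) with $n=1$.\qed

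In particular $q_i\not\equiv0$. Let $\B$ be the ring generated over $\BF$ by the $q_i^{-1}$ and by
\begin{equation}\label{gens}
q_i,\ q_i',\ q_i'',\ p_i,\ p_i'\quad(1\le i\le N),\qquad R_{ij}\quad(t_i\ne t_j).
\end{equation}

There are $J$ derivatives of $\BQ$ of orders one and two. An invertible $\BF$-linear substitution replaces them by the following four families:
\begin{itemize}
\item[(a)] $R_{ij}R_{ji}=-\pl_i\pl_j\BQ$, for $t_i<t_j$;
\item[(b)] $\pl_i\dt_n\BQ$ for $n=1,2,4$, and $T_\ell\dt_n\BQ$ for $n=2,4$;
\item[(c)] $R_{ij}R_{ji}=-\pl_i\pl_j\BQ$, for $t_i=t_j$ and $i<j$;
\item[(d)] $\pl_iT_\ell\BQ=-T_\ell R_{ii}$ for $i\notin I_\ell$, and $T_\ell T_{\ell'}\BQ$ for $\ell<\ell'$.
\end{itemize}
Indeed, the members of (b) with $n\le2$ take the place of $\pl_i^2\BQ$, of $\pl_iT_\ell\BQ$ with $i\in I_\ell$, and of $T_\ell^2\BQ$. The first derivatives are recovered from
\begin{equation}\label{first}
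\pl_i\BQ=-\pl_i\dt_4\BQ-\E\pl_i\BQ,\qquad 2T_\ell\BQ=-T_\ell\dt_4\BQ-\E T_\ell\BQ .
\end{equation}

\begin{proposition}\label{closed}
The ring $\B$ is stable under all $\pl_k$ and $T_\ell$. It contains every derivative of $\BQ$ of order at least one.
\end{proposition}

\pf{} For $i=j$, equation (\ref{string}) reads
\begin{equation}\label{moment}
q_ip_i''=q_i'p_i'-q_i''p_i+(t_i-3pq)q_ip_i-\sum_k(t_k-t_i)R_{ik}R_{ki},
\end{equation}
so $p_i''\in\B$. For $t_i=t_j$ and $i\ne j$, it shows that $R_{ij}\in\B$. By (\ref{ode}) and $R'=-qp$, the ring is stable under $\X$. Hence it contains the entries of all $V_n$, $W_n$, $C_n$.

By (\ref{space}), $\pl_kq_i$ and $\pl_kp_i$ lie in $\B$ for $k\ne i$. Since $\sum\pl_k=\X$, they also do for $k=i$. By (\ref{space}) and (\ref{string}), $\pl_kR_{ij}\in\B$ for all $k$ when $t_i\ne t_j$. As $\pl_k$ commutes with $\X$, it preserves $\B$.

By (\ref{time}), $T_\ell q_i$ and $T_\ell p_i$ lie in $\B$ for $i\notin I_\ell$. The remaining time derivative is given by $\T=-\dt_2/2$. For $t_i\ne t_j$, formula (\ref{time}) gives all but two of the $T_\ell R_{ij}$. These two are found from $\T R=C_2/2$ and $\E R=C_4-R$, a linear system with determinant $\pm2(t_i-t_j)$. So $T_\ell$ preserves $\B$.

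The families (a)--(d) now lie in $\B$ by Proposition \ref{rules} and Lemma \ref{rec}. Hence so do the first derivatives of $\BQ$.\qed

\begin{proposition}\label{free}
The functions (\ref{gens}) are algebraically independent over $\BF$.
\end{proposition}

\pf{} Regard (\ref{gens}) as indeterminates, with the $q_i$ inverted, and let $\I$ be the ideal of relations. It is stable under the derivation defined by (\ref{ode}), (\ref{moment}) and $R'=-qp$. Give $q_i,q_i',q_i'',R_{ij}$ weight $1$ and $p_i,p_i'$ weight $0$. The derivation never lowers the weight. Its weight-preserving part $\X_0$ acts as $\X$ on $\BF$ and is given by
\begin{equation}\label{graded}
q_i'''=t_iq_i'-x_iq_i,\qquad q_ip_i''=q_i'p_i'-q_i''p_i+t_iq_ip_i,\qquad R_{ij}'=-q_ip_j .
\end{equation}
The lowest-weight components of the elements of $\I$ therefore span an $\X_0$-stable ideal $\I_0$.

No power of $\Pi=\prod p_i$ lies in $\I_0$. Otherwise $\Pi^k+f\in\I$, where all monomials of $f$ have weight at least $1$. Along a generic curve as in Lemma \ref{curve}, the coefficients of $f$ grow at most polynomially, so $f=O(e^{-t^2/4+Ct})$. But $\Pi^k$ decays only like a power of $t$.

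Suppose that $\I\ne0$, and let $f_1,\dots,f_\nu$ be non-zero generators of $\I_0$. By the Nullstellensatz, for generic complex $(s,x)$ they have a common zero at which all $p_iq_i\ne0$. Solve (\ref{graded}) from this initial point along the line $x_i+z$. The values of $f_1,\dots,f_\nu$ satisfy a homogeneous linear system in $z$, so they vanish identically. On the other hand, differentiating the middle equation of (\ref{graded}) gives $p_i'''=t_ip_i'+(x_i+z)p_i$. The non-trivial relation $f_1=0$ thus contradicts Lemma \ref{galois}.\qed

\pf{ of Theorem \ref{field}} The formulae above are compatible with the scalings $q_i\mapsto c_iq_i$, $p_i\mapsto p_i/c_i$, $R_{ij}\mapsto c_iR_{ij}/c_j$, with constant $c_i$. The expressions for the derivatives of $\BQ$ are invariant under them. Hence these derivatives are rational over $\BF$ in the $D$ quantities
\begin{equation}\label{inv}
q_ip_i,\qquad f_i=\frac{q_i'}{q_i},\qquad g_i=\frac{p_i'}{p_i},\qquad \frac{q_i''}{q_i},\qquad y_{ij}=p_iR_{ij}q_j\quad(t_i\ne t_j).
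\end{equation}
These are algebraically independent by Proposition \ref{free}.

Conversely, the first four kinds in (\ref{inv}) are rational in $(C_1)_{ii}$, $(C_2)_{ii}$, their $\X$-derivatives, and $(C_3)_{ii}$. All of these are combinations of derivatives of $\BQ$ of order at most three. The $y_{ij}$ are then found from
$$\X\pl_i\pl_j\BQ=y_{ij}+y_{ji},\qquad -2\T\pl_i\pl_j\BQ=(f_j-g_i)y_{ij}+(f_i-g_j)y_{ji}.$$
So (\ref{inv}) generates $\BK$, and order three suffices.

Finally, suppose that $\BQ$ is algebraic over $\BK$, with minimal equation $\BQ^n+c_1\BQ^{n-1}+\dots=0$. Differentiation shows that $n\BQ+c_1$ is constant, so $\BQ\in\BK$. For generic times $\BQ$ is then meromorphic on $\BC^N$, which forces the entire function $\BP$ to have no zeros. Collapse all intervals except one, $[a,b]$. For $\rho\ge1$ the one-time kernel is $O(e^{C\rho^2})$ on $|x|,|y|\le2\rho$. By Taylor expansion in $x$, its singular values on the segment $[a,b]$ are $O(2^{-k}e^{C'\rho^2})$, $k\ge0$, when $|a|,|b|\le\rho$. Thus $\log|\BP|\le O(\rho^4)$, and so $\BQ$ is a polynomial in $a,b$. But $\pl_b\X\BQ=\phi_0\psi_0$ at $b=a$, and this is not a polynomial by Lemma \ref{galois}.\qed

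\section{The least order of a PDE}

By Theorem \ref{field}, a PDE of order at most two exists exactly when the families (a)--(d) are algebraically dependent. They are Laurent polynomials in the free variables (\ref{gens}). In this section $s$ and $x$ have generic complex values.

Join any two endpoints at different times by an arrow. An arrow $j\to i$ means that $R_{ji}$ is kept as a variable and $R_{ij}$ is set to zero. This defines a linear subspace $\Lambda$. At its generic point, the differentials of (a) are independent and vanish on $\Lambda$. To prove independence of (a)--(d), it therefore suffices to treat the restrictions of (b), (c), (d) to $\Lambda$. Give each variable (\ref{gens}) degree one. It suffices, further, to treat the components of lowest degree of these restrictions, which we call their {\em forms}.

By (\ref{moment}) and (\ref{ode}), in the forms we have
$$q_ip_i''=q_i'p_i'-q_i''p_i+t_iq_ip_i,\qquad q_i'''=t_iq_i'-x_iq_i,\qquad p_i'''=t_ip_i'+x_ip_i .$$
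Also, to lowest degree, $\pl_k$ acts as $\X$ on $q_k,p_k$ and annihilates the other $q_i,p_i$.

\medskip\noindent\underline{The forms (b)}. At each endpoint, omitting its index, use the birational coordinates $q,a,d,\kappa,z$ defined by
$$qp=a,\qquad \frac{q'}q=z+d,\qquad \frac{p'}p=z-d,\qquad \frac{q''}q-\frac{p''}p=dz+\frac\kappa z .$$
Then $q''/q+p''/p=z^2-d^2+t$. The forms of $\pl_i\dt_n\BQ$ for $n=1,2,4$ are $a$, $2ad$ and $a(3td-d^3-2x-\kappa)$. They are equivalent to $a,d,\kappa$. By (\ref{Tdelta}), the forms of $-2T_\ell\dt_2\BQ$ and $-2T_\ell\dt_4\BQ$ are the sums over $I_\ell$ of
\begin{align*}
h&=q''p-2q'p'+qp'',\\
\tilde h&=t(q''p-4q'p'+qp'')-3x(q'p-qp')+2q''p''.
\end{align*}
One computes
\begin{equation}\label{hz}
\pl_zh=-2az,\qquad \pl_z\tilde h=az(2z^2-4t-3d^2+\kappa^2z^{-4}).
\end{equation}
The ratio of these derivatives is not constant, and each window has at least two endpoints. Hence {\em the forms (b) are algebraically independent}. They do not contain $R$.

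\medskip\noindent\underline{The forms (c)}. Put
$$\al_{ij}=q_i''p_j-q_i'p_j'+q_ip_j''-t_iq_ip_j,\qquad \beta_{ij}=\al_{ij}-(t_j-t_i)q_ip_j .$$
By (\ref{string}), the forms (c) are non-zero multiples of $\hat R_{ij}\hat R_{ji}$, where
\begin{equation}\label{hat}
\hat R_{ij}=\al_{ij}+\sum_{k:\ i\to k\to j}(t_k-t_i)R_{ik}R_{kj}.
\end{equation}

\medskip\noindent\underline{The forms (d)}. Consider an arrow $j\to i$, with $i\in I_\ell$ and $j\in I_{\ell'}$. Put $\tau=t_j-t_i$ and $v=(x_i-x_j)/\tau$. Apart from terms of higher degree and products $R_{ik}R_{kj}$ through a third time, (\ref{string}) gives on $\Lambda$
\begin{gather*}
\pl_iR_{ji}=vR_{ji},\qquad \pl_jR_{ji}=-vR_{ji},\qquad \pl_iR_{ij}=\beta_{ij}/\tau,\qquad \pl_jR_{ij}=-\al_{ij}/\tau,\\
\pl_i\pl_jR_{ij}=(v\al_{ij}+q_i''p_j'-q_i'p_j''+x_jq_ip_j)/\tau .
\end{gather*}
By (\ref{time}) and (\ref{TT}), the forms (d) are cubic. The arrow contributes
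\begin{equation}\label{arrow}
\frac{\al_{ij}R_{ji}}{2\tau}\ \mbox{ to }\pl_iT_{\ell'}\BQ,\qquad
\frac{\beta_{ij}R_{ji}}{2\tau}\ \mbox{ to }\pl_jT_\ell\BQ,\qquad
\frac{\gamma_{ij}R_{ji}}{4\tau}\ \mbox{ to }T_\ell T_{\ell'}\BQ,
\end{equation}
where
$$\gamma_{ij}=v(2\al_{ij}+\beta_{ij})+q_i''p_j'-q_i'p_j''+x_jq_ip_j .$$
All other terms of these forms are multiples of products $R_{ik}R_{kj}R_{ji}$ involving three distinct times.

\begin{lemma}\label{graph}
Consider a set of arrows from $I_{\ell'}$ to $I_\ell$ that forms a connected graph on $I_\ell\cup I_{\ell'}$ and contains all six arrows from some two points to some three points. At $R=0$ and generic values of the other variables, the forms (d) of this pair of windows have independent differentials with respect to these arrows.
\end{lemma}

\pf{} A linear relation amounts to $A_i\al_{ij}+B_j\beta_{ij}+c\gamma_{ij}=0$ for every arrow $j\to i$ of the set. Take first the six equations with $i\in\{1,2,3\}$ and $j\in\{\bar1,\bar2\}$. In their determinant, the coefficient of $x_3$ is
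$$\pm\tau^{-1}(\al_{3\bar1}\beta_{3\bar2}-\al_{3\bar2}\beta_{3\bar1})
(\al_{1\bar1}\al_{2\bar2}\beta_{1\bar2}\beta_{2\bar1}-\al_{1\bar2}\al_{2\bar1}\beta_{1\bar1}\beta_{2\bar2}).$$
Choose $q_i=p_j=1$ and $q_i'=p_j'=0$. Then $\beta_{ij}=q_i''+p_j''-t_j$ and $\al_{ij}=\beta_{ij}+\tau$, and $p_j''$ can be given any value by choosing $q_j''$. For values that are generic subject to $\beta_{1\bar1}=0$, both factors are non-zero. So the six unknowns, among them $c$, vanish generically. The others vanish by connectedness, since $\al_{ij}\beta_{ij}\ne0$ generically.\qed

\begin{proposition}\label{many}
The families (a)--(d) are algebraically independent if $m\ge3$ and $r_1=\dots=r_m\ge2$. They are also independent if $2\le r_\ell<m/4$ for all $\ell$.
\end{proposition}

\pf{} It suffices to find a point where the forms (c) and (d) have independent differentials in the variables $R$. Write $j^\ell$ for the $j$-th endpoint of window $\ell$, with $\ell$ taken modulo $m$. The arrows will be of two kinds, {\em forward} and {\em backward}.

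\medskip\noindent\underline{Case 1}: equal windows. Take the forward arrows $i^\ell\to j^{\ell+1}$ for $i<j$, and the backward arrows $j^{\ell+1}\to i^\ell$ for $i\ge j$. Between non-adjacent windows, let all arrows point the same way and call them backward. Give the arrows $j^{\ell+1}\to j^\ell$ the value $\eta_j$, and all others the value $0$.

For fixed $i<j$, let $y_\ell$ be the variable of the arrow $i^\ell\to j^{\ell+1}$. By (\ref{hat}), the form (c) of the pair $i^\ell,j^\ell$ has a differential that is a non-zero multiple of
$$(s_{\ell+1}-s_\ell)\eta_j\,dy_\ell+(s_{\ell-1}-s_\ell)\eta_i\,dy_{\ell-1}.$$
These are independent if $0<\eta_1\ll\eta_2\ll\cdots$.

\medskip\noindent\underline{Case 2}: $2\le r_\ell<m/4$. The unordered pairs $\{\ell,\ell+j\}$ with $1\le j\le2r_\ell$ are distinct. In such a pair, take the forward arrows $i^\ell\to1^{\ell+j}$ for $i<j$, and let all other arrows be backward, pointing to $I_\ell$. In the remaining pairs, let all arrows point the same way and call them backward. Give the arrows $1^{\ell+j}\to j^\ell$ the value $\eta\ne0$, and all others the value $0$. For $i<j$, the differential of the form (c) of $i^\ell,j^\ell$ is then a non-zero multiple of that of the arrow $i^\ell\to1^{\ell+j}$.

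\medskip
In both cases the differentials of (c) are independent and involve forward arrows only. The backward arrows of each pair of windows satisfy Lemma \ref{graph}. At $R=0$, a form (d) has non-zero differential only in the arrows of its own pair. So the forms (d) have independent differentials in the backward arrows at $R=0$, and hence for small values of the $\eta$'s. The Jacobian is block triangular and of full rank.\qed

\begin{proposition}\label{two}
The families (a)--(d) are algebraically independent if $m=2$ and $r_1=r_2\ge3$.
\end{proposition}

\pf{} Label the endpoints $j\in I_1$ and $\bar j\in I_2$, with $1\le j\le n=2r_1$, and put $\tau=s_2-s_1$. Take the arrows $\bar j\to j$, with variables $\eta_j$, and $i\to\bar j$ for $i\ne j$. Then
$$\hat R_{ij}=\al_{ij}+\tau\eta_jR_{i\bar j},\qquad \hat R_{\bar i\bar j}=\al_{\bar i\bar j}-\tau\eta_iR_{i\bar j}.$$
Pass once more to leading components, for the scaling $\eta_j\mapsto\lb\eta_j$, $R_{i\bar j}\mapsto R_{i\bar j}/\lb$ with $\lb\to\infty$. The forms (b) and (c) are unchanged. By (\ref{arrow}), the forms (d) become multiples of
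\begin{equation}\label{diag}
\al_{j\bar j}\eta_j,\qquad \beta_{j\bar j}\eta_j,\qquad \sum_j\gamma_{j\bar j}\eta_j .
\end{equation}
For $i<j$, the variables $R_{i\bar j},R_{j\bar i}$ now occur only in $\hat R_{ij}\hat R_{ji}$ and $\hat R_{\bar i\bar j}\hat R_{\bar j\bar i}$. Where these two variables vanish, the corresponding Jacobian is
$$\tau^2(\eta_i^2\al_{ij}\al_{\bar j\bar i}-\eta_j^2\al_{ji}\al_{\bar i\bar j})\not\equiv0 .$$
It remains to prove that (b) and (\ref{diag}) are independent.

Set all $q_i=1$. For each $j$ there are nine variables $a,d,\kappa,z,\bar a,\bar d,\bar\kappa,\bar z,\eta$. Eight of our functions involve these alone, and they are equivalent to
$$a,\ d,\ \kappa,\ \bar a,\ \bar d,\ \bar\kappa,\qquad (\al_{j\bar j}-\beta_{j\bar j})\eta=\tau\bar a\eta,\qquad \beta_{j\bar j}\eta .$$
At $d=\kappa=\bar d=\bar\kappa=0$ one has $\beta_{j\bar j}=\frac12\bar a((z-\bar z)^2-\tau)$. So at a generic such point the eight differentials are independent, with common kernel spanned by $\pl_z+\pl_{\bar z}$.

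Five functions are left: the sums of $h$ and of $\tilde h$ over each window, and $\sum\gamma_{j\bar j}\eta_j$. By (\ref{hz}) and the definition of $\gamma$, their derivatives along $\pl_z+\pl_{\bar z}$ form the vector
$$\Bigl(-2az,\ \ 2az(z^2-2s_1),\ \ -2\bar a\bar z,\ \ 2\bar a\bar z(\bar z^2-2s_2),\ \ \tfrac12\bar a\eta(z^2-\bar z^2-\tau)\Bigr).$$
Its entries are linearly independent functions of $a,z,\bar a,\bar z,\eta$. As $n\ge5$, the $n$ vectors so obtained generically span $\BC^5$.\qed

\pf{ of Theorem \ref{order}} Equation (\ref{third}) has order three. To exclude order at most one, set $R_{ij}=0$ for all $t_i\ne t_j$. Then (a), (c) and (d) have no terms of degree at most two. By (\ref{first}), the quadratic parts of the first derivatives of $\BQ$ are linearly independent combinations of the forms (b). Hence the first derivatives are algebraically independent, and $\BQ$ is transcendental over them by Theorem \ref{field}.

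The $J$ derivatives of orders one and two lie in a field of transcendence degree $D$. Their relations therefore define a variety of codimension at least $J-D$. For equal windows,
$$J-D=\frac m2\bigl(8r^2-10r+3-m(4r^2-4r-1)\bigr).$$
This equals $m(m+1)/2$ for $r=1$, which completes (i). It equals $2r^2-3r+2>0$ for $m=1$, and $1$ for $m=r=2$. All other pairs $(m,r)$ are covered by Propositions \ref{many} and \ref{two}. This proves (ii), and Proposition \ref{many} also gives (iii).\qed

\section{The final condition}

\begin{lemma}\label{decay}
Let $w(t,x)$ be a real analytic solution, for some constant $n$, of
$$w_{xxxx}+12w_{tt}-4tw_{xx}=0,\qquad 8w_{ttt}+(x\pl_x-2t\pl_t+n-2)w_{xx}=0 .$$
Suppose that, at $x=0$, the function $w$ and each of its derivatives are $O(e^{-ct^2})$ as $t\to+\infty$, with $c>1/4$. Then $w=0$.
\end{lemma}

\pf{} Put $w_k(t)=\pl_x^kw(t,0)$. Fix $k$, and write $b=w_{k+2}$, $g=\ddot w_k$ and $\kappa=n+k-2$. The equations give
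$$w_{k+4}=4tb-12g,\qquad 8\dot g=2t\dot b-\kappa b,\qquad 8\dddot b=2t\dot w_{k+4}-(\kappa+2)w_{k+4}.$$
Eliminating $w_{k+4}$ and $\dot g$ from the last one, we find
$$8\dddot b=2t^2\dot b-\kappa tb+12(\kappa+2)g .$$
Hence $y=(b,\ \dot b/t,\ \ddot b/t^2,\ g/t)$ satisfies $\dot y=(tM+O(1/t))y$, where
$$My=(y_2,\ y_3,\ y_2/4,\ y_2/4).$$
The matrix $M$ is diagonalizable, with eigenvalues $\frac12,-\frac12,0,0$. In the Euclidean norm of an eigenbasis, a non-zero solution obeys $\frac d{dt}\log|y|\ge-t/2-C/t$. Thus $|y|\ge C't^{-C}e^{-t^2/4}$ with $C'>0$, contrary to the hypothesis. So $\ddot w_k=0$, and $w_k=0$ because it decays. This holds for every $k$.\qed

\pf{ of Theorem \ref{unique}} The two equations hold by Proposition \ref{pdes}. Since $H$ is strictly triangular, $\BP=\det(I-B)$ with $B=(I+H)^{-1}\tilde K$, and $\BQ_\infty=-\Tr B$. Use (\ref{shape}) to transfer these operators to the windows of the shape. Then $H$ becomes independent of $(t,x,\vr)$, and $\tilde K$ becomes
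$$\vr\tilde K(t+\vr^2\sigma,x+\vr\xi;\ t+\vr^2\hat\sigma,x+\vr\hat\xi).$$
This is entire in $(t,x,\vr)$ and vanishes at $\vr=0$, so $\BQ$ is regular. By Lemma \ref{basic}, for large $t$,
$$|\BQ-\BQ_\infty|\le\|B\|_{HS}^2=O(e^{-t^2/2+Ct}).$$
The bound is uniform for bounded complex $x$, $\vr$ and bounded complex shifts of $t$. Cauchy's estimates now give the final condition for every $c<1/2$.

Let $F\ne\BQ$ be another solution with the stated properties. By analyticity, $F-\BQ=\vr^nw+O(\vr^{n+1})$ for some $n\ge1$ and some $w(t,x,\sigma,\xi)\not\equiv0$. In the coordinates (\ref{shape}), $\X=\pl_x$, $\T=\pl_t$ and
$$\E=x\pl_x+2t\pl_t+\vr\pl_\vr,\qquad \tilde\X=t\pl_x+\vr\sum_\ell\sigma_\ell\sum_{i\in I_\ell}\frac{\pl}{\pl\xi_i}.$$
Subtract the equations for $F$ and $\BQ$, and take the coefficient of $\vr^n$. The derivatives in the shape carry a factor $\vr$ and do not contribute. The quadratic terms do not contribute either, because $F$ and $\BQ$ are $O(\vr)$. For each fixed shape, $w$ therefore solves the system of Lemma \ref{decay}. It has the required decay by the final condition. Hence $w=0$, a contradiction.\qed

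\section{Appendix: independence of Pearcey functions and their integrals}

In this section a prime denotes $d/dz$. For differential Galois theory we refer to \cite{PS}.

\begin{lemma}\label{galois}
Let $x_1,\dots,x_N\in\BC$ be distinct and $t_1,\dots,t_N\in\BC$ arbitrary. Let $q_i,p_i$ be non-zero solutions of
$$q_i'''=t_iq_i'-(z+x_i)q_i,\qquad p_i'''=t_ip_i'+(z+x_i)p_i .$$
For $t_i\ne t_j$, let $R_{ij}$ be any primitive of $-q_ip_j$. Then the functions $q_i,q_i',q_i'',p_i,p_i',R_{ij}$ are algebraically independent over $\BC(z)$.
\end{lemma}

\pf{} \underline{Step 1}: the Galois group. Let $\V_i$ be the solution space of the equation for $q_i$. The constant pairing $q''p-q'p'+qp''-t_iqp$ identifies the solution space for $p_i$ with $\V_i^*$. Let $\BM$ be the Picard--Vessiot field of all these equations, and $G\subset\prod SL(\V_i)$ its Galois group. The elements of $\BM$ are meromorphic on $\BC$. So the algebraic ones are rational, and $G$ is connected.

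At infinity, the formal solutions of the $i$-th equation have logarithmic derivatives
\begin{equation}\label{exp}
\zeta+\frac{t_i}{3\zeta}-\frac{x_i}{3\zeta^2}+O(1/z),\qquad \zeta^3=-z .
\end{equation}
Their exponential parts span a lattice of rank two. The exponential torus is therefore a maximal torus of $SL(\V_i)$, and the formal monodromy permutes its three eigenlines cyclically. The image of $G$ in $SL(\V_i)$ is connected and contains both. Its Lie algebra thus contains a root vector and its cyclic images, so the image is all of $SL(\V_i)$. This is a special case of Katz's results on operators of Airy type \cite{Ka1}.

By the Goursat--Kolchin--Ribet criterion \cite[\S1.8]{Ka2}, a connected closed subgroup of $\prod SL(\V_i)$ that maps onto each factor is the whole product, unless $\V_i$ is isomorphic to $\V_j$ or $\V_j^*$ for some $i\ne j$. Such an isomorphism would preserve the exponential parts. For $\V_j^*$ these are given by (\ref{exp}) with the opposite sign. The term $x_i/\zeta^2$ excludes the first case, and the term $\zeta$ excludes the second. Hence $G=\prod SL(\V_i)$.

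The $G$-orbit of $(q_i,p_i)_{i\le N}$ has dimension $5N$. This is the transcendence degree of the differential field generated by these functions. Since the pairing determines $p_i''$, the $5N$ functions $q_i,q_i',q_i'',p_i,p_i'$ are independent.

\medskip\noindent\underline{Step 2}: reduction to one primitive. Suppose that the $R_{ij}$ are algebraically dependent over $\BM$. By the Kolchin--Ostrowski theorem \cite{Ko}, a non-trivial linear combination of them, with constant coefficients, lies in $\BM$. Map $\bigoplus_{t_i\ne t_j}\V_i\otimes\V_j^*$ to $\BM$ by multiplication. The elements whose image has a primitive in $\BM$ form a non-zero $G$-submodule. The summands are irreducible and pairwise non-isomorphic, so this submodule contains some $\V_i\otimes\V_j^*$.

By complete reducibility, the primitives can be chosen linearly and $G$-equivariantly. Write the primitive of $qp$, for $q\in\V_i$ and $p\in\V_j^*$, as $\sum_{a,b\le2}h_{ab}\,q^{(a)}p^{(b)}$. The $h_{ab}$ are uniquely determined, and they are entire because the Wronskians are constant. They are also $G$-invariant, hence rational, hence polynomials.

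\medskip\noindent\underline{Step 3}: no such primitive exists. Identify the free $\BC[z]$-modules with bases $q,q',q''$ and $p,p',p''$ with $\BC[u]$, by $f\mapsto f(\pl_z)q$ and $g\mapsto g(-\pl_z)p$. Multiplication by $z$ becomes, respectively,
$$f\mapsto-\pl_uf-(u^3-t_iu+x_i)f,\qquad g\mapsto\pl_ug-(u^3-t_ju+x_j)g .$$
Since $t_i\ne t_j$, we may define
$$\langle f,g\rangle=\int f(u)g(u)\,e^{(t_j-t_i)u^2/2+(x_i-x_j)u}\,du$$
along a line on which the Gaussian decays. Integration by parts gives $\langle zf,g\rangle=\langle f,zg\rangle$. So the pairing is a linear functional on the tensor product over $\BC[z]$. It vanishes on every derivative $uf\otimes g-f\otimes ug$, and it does not vanish on $1\otimes1$, which represents $qp$. This contradicts Step 2.\qed

\end{document}
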